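\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Acal}{\mathscr{A}}
\newcommand{\Ccal}{\mathscr{C}}
\newcommand{\Gcal}{\mathscr{G}}
\newcommand{\Hcal}{\mathscr{H}}
\newcommand{\Lcal}{\mathscr{L}}
\newcommand{\Mcal}{\mathscr{M}}
\newcommand{\Ocal}{\mathscr{O}}
\newcommand{\Scal}{\mathscr{S}}
\newcommand{\Ucal}{\mathscr{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Con}{\mathrm{Con}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[The Diophantine problem and differential equations]{The Diophantine problem for rings of entire functions generated by differential equations}
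\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a negative answer to Hilbert's tenth problem for large rings of entire functions in one variable that are closed under exponentiation, integration and exact division. Fix $d\ge 1$, and consider the entire functions obtained from meromorphic functions of finite order by successively solving linear differential equations of any order and algebraic differential equations of order at most $d$. A single positive existential formula defines $\Z$ in every ring of such functions, with any non-constant element of the ring as parameter. The proof combines Manin kernels of abelian varieties with Nevanlinna theory.
\end{abstract}

\maketitle

\section{Introduction}

No algorithm decides whether a polynomial equation over $\Z$ has an integer solution; this is the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{DPR,Mat}. The corresponding question for the ring $\Hcal$ of entire functions of one variable $z$, with coefficients in $\Z[z]$, is open. Chompitaki, Garcia-Fritz, Pasten, Pheidas and Vidaux \cite{CGPPV} answered it negatively for every ring of exponential polynomials of finite order containing $z$. We replace exponential polynomials by a far larger class of functions.

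Let $\Mcal$ be the field of meromorphic functions on $\C$, let $T(r,\cdot)$ be the Nevanlinna characteristic, and let $\exp_k$ be the $k$-th iterate of $\exp$. For $k\ge 0$, let $\Mcal_k$ be the differential field of those $a\in\Mcal$ with $T(r,a)\le \exp_k(C\log r)$ for some $C$ and all large $r$. Thus $\Mcal_0=\C(z)$, and $\Mcal_1$ consists of the functions of finite order. For $d\ge 1$, let $\Scal_{d,k}$ be the set of entire functions lying in the last field of some tower
$$
\Mcal_k=K_0\subseteq K_1\subseteq\dots\subseteq K_m,\qquad K_{i+1}=K_i(y_i,y_i',y_i'',\dots),
$$
inside some differential field extension of $\Mcal$, where each $y_i$ satisfies either
\begin{itemize}
\item[(a)] a non-zero algebraic differential equation of order at most $d$ over $K_i$, or
\item[(b)] a non-zero homogeneous linear differential equation, of any order, over $K_i$.
\end{itemize}
The intermediate functions $y_i$ may be multivalued, since the extension can be a field of germs. Any two differential field extensions of $\Mcal$ embed in a third, so towers can be concatenated and $\Scal_{d,k}$ is a ring.

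\begin{theorem}\label{ThmH10}
Let $d\ge 1$ and $k\ge 0$, and let $R$ be any subring of $\Scal_{d,k}$ with $z\in R$. Then $\Z$ is positive existentially definable in $R$ over $\Lcal_z=\{0,1,z,+,\times,=\}$. Hence Hilbert's tenth problem for $R$ with coefficients in $\Z[z]$ is unsolvable.
\end{theorem}

The definition does not depend on $R$, and any non-constant function can take the place of $z$.

\begin{theorem}\label{ThmDef}
Let $d\ge 1$ and $k\ge 0$. There is a positive existential formula $\Phi(s,t)$ in the language of rings such that, for every subring $R\subseteq\Scal_{d,k}$ and every non-constant $s\in R$,
$$
\{t\in R: R\models\Phi(s,t)\}=\Z.
$$
\end{theorem}

\begin{corollary}\label{Cor}
Let $R$ be a subring of $\Scal_{d,k}$ not contained in $\C$.
\begin{itemize}
\item[(i)] The positive existential theory of $R$ is undecidable in the language of rings with a predicate for the non-constant functions.
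\item[(ii)] If $z\in R$, then $\Z[z]$ is first-order definable in $R$ over $\Lcal_z$.
\end{itemize}
\end{corollary}

Each $\Scal_{d,k}$ is closed under differentiation, integration and exponentiation. It contains every entire function that satisfies a non-zero polynomial equation, or a non-zero linear differential equation, with coefficients in it. The smallest of these rings, $\Scal_{1,0}$, already contains the exponential polynomials of arbitrary height and all elementary, Liouvillian and holonomic entire functions. The ring $\Scal_{1,1}$ also contains everything obtained by these operations from $1/\Gamma(z)$, $(z-1)\zeta(z)$ and the other entire functions of finite order. Any finite set of differentially algebraic entire functions lies in some $\Scal_{d,0}$.

Let us compare this with earlier work. Denef \cite{Denef} treated polynomial rings, and Pheidas and Zahidi \cite{PZ} did so in the language of Corollary \ref{Cor}(i). In \cite{CGPPV}, the ring $\Z$ is shown to be positive existentially interpretable in the rings mentioned above, and positive existentially definable provided that their constants are. Theorem \ref{ThmH10} removes this proviso, and Corollary \ref{Cor}(ii) settles a point left open in Section 5 of that paper. Subsequently, Garcia-Fritz and Pasten \cite{GP} treated rings of lacunary entire functions of finite order, and Pasten \cite{Pasten} treated the ring of entire functions of order at most $\rho$, for each $\rho\ge 0$. The rings in \cite{CGPPV,GP,Pasten} are subrings of $\Hcal\cap\Mcal_1$, which is only the first level of the towers defining $\Scal_{1,1}$. For several variables, see \cite{PV}.

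The proofs in \cite{CGPPV,Pasten} use a bound on growth to control the solutions of the Pell equation $x^2-(z^2-1)y^2=1$. Such control is lost in $\Scal_{d,k}$. Indeed, every $h\in\Scal_{d,k}$ gives a solution in $\Scal_{d,k}$ with $x=\cosh(h\sqrt{z^2-1})$, and this construction can be iterated indefinitely. We use abelian varieties of large dimension instead. The following result plays the role that the description of the Pell solutions has in \cite{CGPPV}; the notation is explained below.

\begin{theorem}\label{ThmKey}
Let $A\subseteq\Pro^n$ be a geometrically simple, non-isotrivial abelian variety over $\C(\lambda)$ of dimension $g>d$. Let $f\in\Hcal$ be non-constant, and let $Q\in A_f(\Mcal)$ have homogeneous coordinates in $\Scal_{d,k}$. Then, for some $C$,
$$
T(r,Q)=O\bigl(T(r,f)+\exp_k(C\log r)\bigr)\quad\text{n.e.}
$$
In particular, if $f=z$ and $k=0$, then $Q$ is defined over $\C(z)$.
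\end{theorem}

The argument runs as follows. In Section \ref{SecAnalytic} we choose $A$ and a section $P$ through the origin at $\lambda=0$. The germ $tP$ makes sense for every $t\in\C$, but it extends globally only for $t$ in a cyclic subgroup of $\Q$. Our formula asks for a point $Q$ of $A_f$ having high contact with $tP$ at the zeros of $f$. In Section \ref{SecGrowth} we show that, for all other $t$, this forces $Q$ to grow exponentially faster than $f$. Repeating the condition $k+1$ times contradicts Theorem \ref{ThmKey}, which is proved in Section \ref{SecTrans}. Section \ref{SecDef} assembles the formula, including a variant of the contact condition that forces $t$ to be constant.

Several ideas are borrowed. Recovering $m$ from the expansion of $mP$ at a place goes back to Denef \cite{Denef}; see \cite{BB} for a recent use of approximation at a place over number fields. Bounding orders of contact by differential algebra is due to Manin \cite{Manin} and to Buium and Voloch \cite{BV}. Nevanlinna theory for sections of smooth families of semi-abelian varieties is developed in \cite{CNZ}. Towers like ours come from Painlev\'e's notion of reducibility, as developed by Nishioka and Umemura; its relation to strong minimality is discussed in \cite{NP}.

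The formula $\Phi$ depends on $d$ and $k$. We do not settle the problem for $\Hcal$, nor for the ring $\bigcup_d\Scal_{d,0}$ of all differentially algebraic entire functions; see also Remark \ref{RemLimit}.

\medskip
\noindent\textbf{Notation and basic facts.}
\begin{itemize}
\item $K\langle y\rangle$ is the differential field generated by $y$ over $K$.
\item An abelian variety $A$ over $\C(\lambda)$ is \emph{non-isotrivial} if it is not geometrically isogenous to one defined over $\C$. For non-constant $f\in\Hcal$, we write $A_f$ for its base change along $\C(\lambda)\to\Mcal$, $\lambda\mapsto f$. The derivation $\partial_f=(1/f')\,d/dz$ extends $d/d\lambda$ along this embedding.
\item For $Q=(x_0:\dots:x_n)\in\Pro^n(\Mcal)$, let $T(r,Q)$ be the maximum of the $T(r,x_j/x_i)$ with $x_i\ne 0$.
\item ``N.e.'' means for all large $r$ outside a set of finite measure, which may depend on the functions involved.
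\end{itemize}
We use the usual functions $m,N,\overline N$, the first main theorem, and the following facts; see \cite{Hayman}, and also \cite{Bergweiler} for (N4).
\begin{itemize}
\item[(N1)] (Logarithmic derivative.) For each $\nu\ge1$ there is a constant $C_\nu$ such that every non-zero $v\in\Mcal$ satisfies, n.e.,
$$
m(r,v^{(\nu)}/v)\le C_\nu(\log^+T(r,v)+\log r),\quad T(r,v^{(\nu)})\le C_\nu(T(r,v)+\log r).
$$
\item[(N2)] If $v\in\Mcal$ is non-constant, then $T(r,v)\ge\log r-O(1)$. If $v$ is a root of a monic polynomial with coefficients $b_i\in\Mcal$, then $T(r,v)\le\sum_iT(r,b_i)+O(1)$.
\item[(N3)] (Second main theorem.) For non-constant $h\in\Hcal$ and distinct $\rho_1,\dots,\rho_q\in\C$, we have $(q-1-o(1))T(r,h)\le\sum_i\overline N(r,1/(h-\rho_i))$ n.e.
\item[(N4)] (Ahlfors' five islands theorem.) Given five Jordan domains with disjoint closures, every non-constant $h\in\Mcal$ maps some domain conformally onto one of them.
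\end{itemize}

\section{Analytic sections of an abelian variety}\label{SecAnalytic}

Let $\Ucal$ be a sufficiently saturated differentially closed field extending $(\C(\lambda),d/d\lambda)$, with field of constants $\Ccal$. The \emph{Manin kernel} $A^\sharp$ of an abelian variety $A$ is the closure of the torsion subgroup of $A(\Ucal)$ in the Kolchin topology. It is Zariski dense in $A$. We need the following known result.

\begin{theorem}[Manin, Buium, Hrushovski--Sokolovi\'c]\label{ThmManin}
Let $A\subseteq\Pro^n$ be a geometrically simple, non-isotrivial abelian variety of dimension $g$ over $\C(\lambda)$.
\begin{itemize}
\item[(M1)] $A^\sharp$ is the kernel of a homomorphism $\mu$ from $A(\Ucal)$ to a finite power of $(\Ucal,+)$, given on each chart $x_i\neq 0$ by differential polynomials over $\C(\lambda)$ in the coordinates $x_j/x_i$.
\item[(M2)] For $Z\in A^\sharp$, the field $\C(\lambda)\langle Z\rangle$ has transcendence degree at most $2g$ over $\C(\lambda)$.
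\item[(M3)] $A^\sharp$ is strongly minimal: each of its subsets definable in $\Ucal$ with parameters is finite or cofinite.
\end{itemize}
\end{theorem}

For (M1) see \cite{Buium} and \cite[\S2.4]{BP}. The map $\mu$ comes from a homomorphism of algebraic groups on a jet space of $A$, which is why it is polynomial over each affine chart. For (M2) and (M3) see \cite[\S2]{NP}; for (M3) see also \cite[\S6]{BBP}. The hypothesis used there is that $A$ is simple with $\Ccal$-trace zero. It holds here: $\lambda$ is transcendental over $\Ccal$, so an isogeny to an abelian variety defined over $\Ccal$ would specialize to an isogeny to one defined over $\C$.

By quantifier elimination, the same differential polynomials serve for every $\Ucal$. We fix them, so that $\mu$ is defined on points of $A$ over any differential extension of $\C(\lambda)$. For the extension $(\Mcal,\partial_f)$, we denote the resulting map on $A_f(\Mcal)$ by $\mu_f$.

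Let $\Ocal$ be the localization of $\Z[\lambda]$ at $1+\lambda\Z[\lambda]$. For a point $Y\in\Pro^n$ with $x_0\ne0$, put $u(Y)=(x_1/x_0,\dots,x_n/x_0)$.

\begin{lemma}\label{LemA}
For every $g\ge 2$ there are an abelian variety $A\subseteq\Pro^n$ of dimension $g$ over $\Q(\lambda)$ and a non-zero $P\in A(\Q(\lambda))$ with the following properties.
\begin{itemize}
\item[(A1)] $A$ is geometrically simple and non-isotrivial.
\item[(A2)] For some finite $\Sigma\subseteq\C\setminus\{0\}$, the closure $\Acal$ of $A$ in $(\C\setminus\Sigma)\times\Pro^n$ is an abelian scheme with zero section $(1:0:\dots:0)$.
\item[(A3)] Every $Y\in\Z P$ satisfies $u(Y)\in\lambda^2\Ocal^n$. If $I(Y)\subseteq\Ocal$ is the ideal generated by the entries of $u(Y)$, then $u(mY)\equiv m\,u(Y)\bmod I(Y)^2$ for all $m\ge1$.
\end{itemize}
\end{lemma}
\begin{proof}
Start with the Jacobian $A$ of the curve $y^2=x^{2g+1}+\lambda x+1$. The map $x\mapsto-(x^{2g+1}+1)/x$ has simple critical points at the roots of $2gx^{2g+1}=1$. The corresponding critical values $-(2g+1)/(2gx)$ are distinct, and there are no other finite ones. So the Galois group of $x^{2g+1}+\lambda x+1$ over $\C(\lambda)$ is transitive and generated by transpositions, hence is the full symmetric group. By Zarhin's theorem \cite[Theorem 2.1]{Zarhin}, in characteristic $0$ a hyperelliptic Jacobian defined by a polynomial of degree at least $5$ with this Galois group has geometric endomorphism ring $\Z$. Thus $A$ is geometrically simple. At a critical value the curve becomes irreducible with one node, so $A$ has semistable reduction of toric rank $1$ there, and is non-isotrivial.

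Let $P$ be the class of $(2g+1)((0,1)-\infty)$. If this divisor were principal, it would be the divisor of a function $y-a(x)$ with $\deg a\le g$. Taking norms would give $a(x)^2=1+\lambda x$, which is impossible. Hence $P\ne0$. At $\lambda=0$ the curve is smooth and the divisor is that of $y-1$, so $P$ reduces to the origin.

The variety $A$ extends to a projective abelian scheme over $\Q[\lambda]_{(\lambda)}$. Embed it so that the zero section is $(1:0:\dots:0)$. Spreading out gives (A2).

Near the origin of the fibre $\lambda=0$, addition is given in the coordinates $u$ by a vector $W(\lambda,u,v)$ of rational functions over $\Q$, regular at $(0,0,0)$. We may replace $W$ by
$$
u+v+W(\lambda,u,v)-W(\lambda,u,0)-W(\lambda,0,v)+W(\lambda,0,0),
$$
which represents the same map. Thus, for sections $Y,Z$ reducing to the origin at $\lambda=0$,
\begin{equation}\label{EqAdd}
u(Y+Z)=u(Y)+u(Z)+\frac{c(\lambda,u(Y),u(Z))}{b(\lambda,u(Y),u(Z))}.
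\end{equation}
Here $b$ is a polynomial with constant term $1$, and $c$ is a vector of polynomials in which every monomial is divisible by some $u_iv_j$. Substitute $(D_1\lambda,D_1u,D_1v)$ for $(\lambda,u,v)$, with $D_1$ a sufficiently divisible positive integer. In the new coordinates \eqref{EqAdd} holds with $b$ and $c$ having integer coefficients.

Each of $u(P)$ and $u(-P)$ has the form $p(\lambda)/q(\lambda)$ with $p(0)=0$ and $q(0)=1$. A further substitution of $D_2\lambda^2$ for $\lambda$, with $D_2$ sufficiently divisible, gives $u(\pm P)\in\lambda^2\Ocal^n$. These substitutions preserve (A1) and (A2). Since $1+\lambda\Ocal\subseteq\Ocal^\times$, both claims of (A3) follow from \eqref{EqAdd} by induction.
\end{proof}

Unless stated otherwise, $A$ and $P$ will now be as in Lemma \ref{LemA}, with $g=d+1$. Fix an open disc $\Delta$ centred at $0$ and containing $\Sigma$.

Let $\Gcal$ be the group of germs at $\lambda=0$ of holomorphic sections of $\Acal$ through the origin of the fibre $\Acal_0$. The fibrewise exponential identifies $\Gcal$ with the space of germs of holomorphic sections of $\operatorname{Lie}\Acal$ vanishing at $0$. Thus $\Gcal$ is a complex vector space containing $P$. Let $\ord Z$ be the order of vanishing of $\log Z$ at $0$, the order of a vector being the least order of its entries. The map $(\lambda,\xi)\mapsto(\lambda,u(\exp\xi))$ is a holomorphic immersion near $(0,0)$, so
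\begin{equation}\label{EqOrd}
\ord(Y-Z)=\ord\bigl(u(Y)-u(Z)\bigr)\qquad(Y,Z\in\Gcal).
\end{equation}
As $\log Z$ vanishes at $0$, each Taylor coefficient of $u(tZ)$ is a polynomial in $t\in\C$.

\begin{lemma}\label{LemGerms}
The map $\mu$ is $\C$-linear on $\Gcal$. There is an integer $c_1\ge 1$ such that, for all $Z\in\Gcal$:
\begin{itemize}
\item[(i)] $\ord\mu(Z)\ge\ord Z-c_1$;
\item[(ii)] if $\mu(Z)=0$ and $\ord Z\ge c_1$, then $Z=0$.
\end{itemize}
\end{lemma}
\begin{proof}
The Laurent coefficients of $\mu(tZ)-t\mu(Z)$ are polynomials in $t$ vanishing on $\Z$. This gives linearity. On the chart $x_0\neq0$, the map $\mu$ is given by differential polynomials in $u$, and these have no constant term because $\mu(0)=0$. Together with \eqref{EqOrd}, this gives (i).

For (ii) it suffices to show that $V=\Gcal\cap\ker\mu$ is finite-dimensional, since then its non-zero elements have bounded order. Put $\eta_j(Z)=\frac{d}{dt}u_j(tZ)|_{t=0}$. The map $(\eta_1,\dots,\eta_n)$ is linear and injective on $\Gcal$. By (M2) and saturation, there is a non-zero differential polynomial $G_j$ over $\C(\lambda)$, of order at most $2g$, with $G_j(u_j)=0$ on $A^\sharp\cap\{x_0\neq0\}$. Let $G_j^0$ be its non-zero homogeneous part of lowest degree. For $Z\in V$, expanding $G_j(u_j(tZ))=0$ in powers of $t$ gives $G_j^0(\eta_j(Z))=0$.

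Suppose that $\eta_j(V)$ contains $2g+1$ linearly independent germs. Choose $\lambda_0$ near $0$ at which their Wronskian is non-zero and $G_j^0$ specializes to a non-zero polynomial. The $2g$-jets at $\lambda_0$ of their linear combinations fill $\C^{2g+1}$ and are zeros of that polynomial, a contradiction. Hence $\dim\eta_j(V)\le 2g$ for all $j$.
\end{proof}

\begin{lemma}\label{LemMono}
There is an integer $\kappa\ge1$ with the following property. If $t\in\C$ and the germ $tP$ extends to a holomorphic section of $\Acal$ over $\Delta\setminus\Sigma$, then $t\in\kappa^{-1}\Z$.
\end{lemma}
\begin{proof}
The germ $\xi=\log P$ continues analytically along every path in $\C\setminus\Sigma$. Suppose that it is single-valued. For each $m\ge 1$, the map $\exp(\xi/m)$ is then a holomorphic section of the finite \'etale cover $[m]^{-1}(P)$ of $\C\setminus\Sigma$, hence is algebraic. So $P$ is divisible by every $m$ in $A(\C(\lambda))$. This group is finitely generated by (A1) and the Lang--N\'eron theorem \cite[Chapter 6]{Lang}, which contradicts $P\ne0$.

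Therefore some loop based at $0$, which we can take inside $\Delta\setminus\Sigma$, changes $\xi$ into $\xi+\omega$ with $\omega$ a non-zero germ of a period. Fix a transcendental $\lambda_0$ near $0$ with $\omega(\lambda_0)\neq 0$, and let
$$
\Lambda=\{t\in\C: t\,\omega(\lambda_0)\text{ is a period of }\Acal_{\lambda_0}\}.
$$
This is a discrete subgroup of $\C$ containing $\Z$. If it had rank $2$, the elliptic curve $\C/\Lambda$ would embed in $\Acal_{\lambda_0}$. But $\Acal_{\lambda_0}$ is the base change of $A$ along an embedding $\Q(\lambda)\to\C$, so it is simple of dimension $g\ge2$. Hence $\Lambda=\kappa^{-1}\Z$ for some $\kappa\ge 1$. If $tP$ extends as in the statement, continuation along the loop gives $\exp(t\xi+t\omega)=\exp(t\xi)$, so $t\in\Lambda$.
\end{proof}

\section{Growth}\label{SecGrowth}

We first show that the Manin map behaves like a logarithmic derivative. It will be essential that the constant does not depend on $f$ or $Q$.

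\begin{lemma}\label{LemLLD}
Let $A$ be any abelian variety as in Theorem \ref{ThmManin}. There is a constant $c$ such that, for all non-constant $f\in\Hcal$, all $Q\in A_f(\Mcal)$ and every entry $v$ of $\mu_f(Q)$,
$$
T(r,v)\le c\bigl(T(r,f)+\log^+T(r,Q)\bigr)\quad\text{n.e.}
$$
\end{lemma}
\begin{proof}
Write $Q=(x_0:\dots:x_n)$, and put $u_{ij}=x_j/x_i$ whenever $x_i\neq0$. For each such $i$, expanding the powers of $\partial_f$ in (M1) gives an identity
\begin{equation}\label{EqChart}
v=\sum_\gamma a_{i\gamma}U_{i\gamma}.
\end{equation}
Here the $U_{i\gamma}$ are monomials in the $u_{ij}$ and their derivatives with respect to $z$, and $a_{i\gamma}\in\C(f)[1/f',f',f'',\dots]$. The formal expressions involved do not depend on $f$ or $Q$. By (N1) and (N2), we have $T(r,a_{i\gamma})\le c'\,T(r,f)$ n.e., with $c'$ depending only on $\mu$.

Given a point of $\C$, use \eqref{EqChart} with an $i$ for which $x_i$ has least order at that point. All the $U_{i\gamma}$ are then holomorphic there. Hence, for $r\ge1$,
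$$
N(r,v)\le\sum_{i,\gamma}N(r,a_{i\gamma}).
$$
Next, at any point outside a suitable discrete set, use \eqref{EqChart} with an $i$ for which $|x_i|$ is largest. Then $|u_{ij}|\le1$ there, so $|u_{ij}^{(\nu)}|\le|u_{ij}^{(\nu)}/u_{ij}|$ for each $u_{ij}$ that is not identically zero. Taking $\log^+$ and integrating, we get
$$
m(r,v)\le\sum_{i,\gamma}m(r,a_{i\gamma})+c''\sum_{i,j,\nu}m\bigl(r,u_{ij}^{(\nu)}/u_{ij}\bigr)+c'',
$$
where $c''$ and the range of $\nu$ depend only on $\mu$. Add the two bounds and apply (N1). The terms $\log r$ and $O(1)$ are absorbed by $T(r,f)$, by (N2).
\end{proof}

Fix an integer $b\ge2$ larger than the radius of $\Delta$, and put $\varphi(X)=X^6+b$.

\begin{lemma}\label{LemZeros}
Let $h\in\Hcal$ be non-constant, and let $f=\varphi(h)$.
\begin{itemize}
\item[(i)] The counting function $N_1(r)$ of the simple zeros of $f$ satisfies $N_1(r)\ge T(r,h)$ n.e.
\item[(ii)] There is a holomorphic map $\psi\colon\Delta\to\C$ with $f\circ\psi=\mathrm{id}_\Delta$.
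\end{itemize}
\end{lemma}
\begin{proof}
Applying (N3) to the six roots of $\varphi$, we get, n.e.,
$$
(5-o(1))T(r,h)\le\overline N(r,1/f)\le\tfrac12N_1(r)+\tfrac12N(r,1/f).
$$
Since $N(r,1/f)\le 6T(r,h)+O(1)$, this proves (i). The only finite critical value of $\varphi$ is $b\notin\overline\Delta$. So $\varphi^{-1}(\Delta)$ consists of six Jordan domains with disjoint closures, each mapped conformally onto $\Delta$. Now (ii) follows from (N4).
\end{proof}

Let $Q\in A_f(\Mcal)$, viewed as a holomorphic map $\C\to\Pro^n$, and let $a$ be a simple zero of $f$. Composing $Q$ with the local inverse of $f$ at $a$ gives a germ of a section of $\Acal$ at $\lambda=0$. We denote it by $Q_a$.

\begin{proposition}\label{PropJump}
Every sufficiently large integer $M$ has the following property. Let $h\in\Hcal$ be non-constant, $f=\varphi(h)$, $t\in\C$ and $Q\in A_f(\Mcal)$. Suppose that $Q_a\in\Gcal$ and $\ord(Q_a-tP)\ge M$ at every simple zero $a$ of $f$. Then at least one of the following holds:
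\begin{itemize}
\item[(i)] $T(r,Q)\ge\exp(2T(r,h))$ n.e.;
\item[(ii)] $t\in\kappa^{-1}\Z$, and $Q_a=tP$ at every simple zero $a$ of $f$.
\end{itemize}
\end{proposition}
\begin{proof}
Consider the vector of meromorphic functions $E=\mu_f(Q)-t\,\mu(P)\circ f$. The entries of $\mu(P)$ are fixed rational functions, and $T(r,f)=6T(r,h)+O(1)$. By Lemma \ref{LemLLD} and the first main theorem, there is $c_2>0$, independent of $M,h,t,Q$, such that every non-zero entry $E_i$ satisfies
$$
N(r,1/E_i)\le c_2\bigl(T(r,h)+\log^+T(r,Q)\bigr)\quad\text{n.e.}
$$
Let $M\ge c_1+3c_2$. Near a simple zero $a$ of $f$, in the coordinate $\lambda=f$, we have $E=\mu(Q_a-tP)$ by linearity. By Lemma \ref{LemGerms}(i), $E$ vanishes at $a$ to order at least $3c_2$.

If some $E_i$ is non-zero, Lemma \ref{LemZeros}(i) gives $N(r,1/E_i)\ge3c_2T(r,h)$ n.e. Comparing the two bounds yields (i).

If $E=0$, then $Q_a=tP$ at every simple zero $a$, by Lemma \ref{LemGerms}(ii). Take $\psi$ from Lemma \ref{LemZeros}(ii). Then $\psi(0)$ is a simple zero of $f$, so $Q\circ\psi$ is a holomorphic section of $\Acal$ over $\Delta\setminus\Sigma$ extending $tP$. Lemma \ref{LemMono} now gives (ii).
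\end{proof}

\section{Functional transcendence and proof of Theorem \ref{ThmKey}}\label{SecTrans}

In this section $A$ is any abelian variety as in Theorem \ref{ThmKey}. In particular, $g>d\ge1$. We take $\Ucal$ saturated beyond the cardinality of the subfields considered.

\begin{lemma}\label{LemMinimal}
Let $\C(\lambda)\subseteq K\subseteq K'$ be differential subfields of $\Ucal$, with $K'/K$ of transcendence degree less than $g$. If $Z\in A^\sharp$ is algebraic over $K'$, then it is algebraic over $K$.
\end{lemma}
\begin{proof}
The point $Z$ lies on a proper Zariski closed subset $W\subseteq A$ defined over $K$. As $A^\sharp$ is Zariski dense, $A^\sharp\setminus W$ is infinite. By (M3), $A^\sharp\cap W$ is finite. A finite set definable in $\Ucal$ over a differential field consists of points algebraic over that field.
\end{proof}

\begin{proposition}\label{PropAlg}
Let $f$ and $Q$ be as in Theorem \ref{ThmKey}. Then $Q$ is algebraic over the subfield $F=\Mcal_k\langle f,\mu_f(Q)\rangle$ of $(\Mcal,d/dz)$.
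\end{proposition}
\begin{proof}
Take a tower $K_0\subseteq\dots\subseteq K_m$ as in the introduction, inside an extension $L$ of $\Mcal$, with the coordinates of $Q$ in $K_m$. Divide the derivation of $L$ by $f'$, embed the resulting differential field in $\Ucal$, and identify $\lambda$ with $f$. The composita $F_i=FK_i$ contain $f'$, so they are stable under both derivations. In case (a), the extension $F_{i+1}/F_i$ has transcendence degree at most $d$. In case (b), we have $F_{i+1}=F_i\langle y_i\rangle$, where $y_i$ satisfies a non-zero homogeneous linear equation over $F_i$ for the new derivation.

By descending induction, it suffices to show that if $Q$ is algebraic over $F_{i+1}$, then it is algebraic over $F_i$. In case (b), let $B$ be a $\Ccal$-basis of the solutions in $\Ucal$ of the linear equation. In case (a), let $B$ be empty. Choose a copy $(Q^*,B^*)$ of $(Q,B)$, under a differential isomorphism over $F_i$, such that $F^*=F_i\langle Q^*,B^*\rangle$ and $F_{i+1}$ are algebraically independent over $F_i$. The entries of $\mu(Q)$ lie in $F_i$, so $\mu(Q^*)=\mu(Q)$. Hence $Z=Q-Q^*$ belongs to $A^\sharp$, and it is algebraic over $F^*F_{i+1}$.

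In case (a), Lemma \ref{LemMinimal} shows that $Z$ is algebraic over $F^*$. In case (b), $y_i$ is a $\Ccal$-linear combination of $B^*$, so $F^*F_{i+1}\subseteq F^*(\gamma_1,\dots,\gamma_l)$ for some $\gamma_j\in\Ccal$. Adjoining one constant gives a differential extension of transcendence degree at most $1<g$. Applying Lemma \ref{LemMinimal} $l$ times, we again find that $Z$ is algebraic over $F^*$.

Thus $Q=Z+Q^*$ is algebraic over both $F^*$ and $F_{i+1}$. By independence, it is algebraic over $F_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmKey}]
By Proposition \ref{PropAlg}, each ratio $x_j/x_i$ of coordinates of $Q$ is a root of a monic polynomial over $F$. The finitely many coefficients that occur are rational expressions, over $\Mcal_k$, in $f$, the entries of $\mu_f(Q)$, and their derivatives. By (N1), (N2) and Lemma \ref{LemLLD}, for some $C$ we have
$$
T(r,Q)=O\bigl(T(r,f)+\log^+T(r,Q)+\exp_k(C\log r)\bigr)\quad\text{n.e.}
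$$
The middle term can be absorbed into the left side. If $f=z$ and $k=0$, we get $T(r,Q)=O(\log r)$ n.e., so the ratios $x_j/x_i$ are rational functions.
\end{proof}

\section{Definability}\label{SecDef}

We return to $A$ and $P$ from Lemma \ref{LemA}. By (A3), there are $e\ge2$ and a non-zero $w\in\Z^n$ with $u(P)\equiv\lambda^ew\bmod\lambda^{e+1}\Ocal$. Fix $M\ge e$ as in Proposition \ref{PropJump}.

The Taylor coefficients of $u(tP)$ are polynomials in $t$ with rational values on $\Z$, so they lie in $\Q[t]$. Hence there are an integer $D\ge1$ and $\tau\in\Z[t,\lambda]^n$ such that
\begin{equation}\label{EqTau}
D\,u(tP)\equiv\tau(t,\lambda)\pmod{\lambda^{M+1}}\qquad\text{for all }t\in\C.
\end{equation}
Choose finitely many $H_i\in\Z[\lambda,x_0,\dots,x_n]$, homogeneous in $x=(x_0,\dots,x_n)$, that define $A$ over $\Q(\lambda)$. With $y=(y_1,\dots,y_n)$, consider the contact condition
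$$
\Con(f,x,y):\quad\bigwedge_iH_i(f,x)=0\ \wedge\ f\mid x_0-1\ \wedge\ \bigwedge_{j=1}^nf^{M+1}\mid Dx_j-y_jx_0.
$$
Let $\alpha_0(h)$ and $\beta_0(h,t)$ be the formula $0=0$, and define recursively
\begin{align*}
\alpha_{\ell+1}(h):&\quad\exists x\ \Bigl(\Con\bigl(\varphi(h),x,D\varphi(h)^Mw\bigr)\wedge\bigwedge_{j=0}^n\alpha_\ell(x_j)\Bigr),\\
\beta_{\ell+1}(h,t):&\quad\exists x\ \Bigl(\Con\bigl(\varphi(h),x,\tau(t,\varphi(h))\bigr)\wedge\bigwedge_{j=0}^n\beta_\ell(x_j,t)\Bigr).
\end{align*}
All of these can be written as positive existential formulas in the language of rings. Let $R$ be a subring of $\Scal_{d,k}$.

\begin{lemma}\label{LemTrue}
For all $\ell\ge0$, $m\in\Z$ and $h\in R$, the ring $R$ satisfies $\alpha_\ell(m)$ and $\beta_\ell(h,m)$.
\end{lemma}
\begin{proof}
By (A3), each $Y\in\Z P$ has homogeneous coordinates $x^Y\in\Z[\lambda]^{n+1}$ with $x_0^Y(0)=1$. They satisfy $H_i(\lambda,x^Y)=0$.

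Take $Y=mP$. By \eqref{EqTau}, the polynomial $Dx_j^Y-\tau_j(m,\lambda)x_0^Y$ is divisible by $\lambda^{M+1}$ in $\Z[\lambda]$. Substituting $\varphi(h)$ for $\lambda$ solves the contact condition of $\beta_{\ell+1}(h,m)$ in $R$. As $h$ is arbitrary, the claim for $\beta_\ell$ follows by induction on $\ell$.

For $\alpha_\ell$, put $a=\varphi(m)$, an integer at least $2$. Evaluation at $a$ maps $\Ocal$ to the localization of $\Z$ at $1+a\Z$. In this ring we claim that
$$
u(a^iP)(a)\equiv a^{e+i}w\pmod{a^{e+i+1}}\qquad(i\ge0).
$$
This is clear for $i=0$. If it holds for $i$, then (A3) gives
$$
u(a^{i+1}P)(a)\equiv a\cdot u(a^iP)(a)\pmod{a^{2(e+i)}}.
$$
Since $2(e+i)\ge e+i+2$, it holds for $i+1$. Now take $Y=a^{M-e}P$. The denominators above are prime to $a$, so the integer vector $x^Y(a)$ satisfies $\Con(a,x^Y(a),Da^Mw)$ in $\Z$. As its entries are integers, induction on $\ell$ finishes the proof.
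\end{proof}

\begin{lemma}\label{LemStep}
Let $h\in R$ be non-constant, $f=\varphi(h)$ and $x\in R^{n+1}$. Suppose that $R$ satisfies either $\Con(f,x,Df^Mw)$, or $\Con(f,x,\tau(t,f))$ for some $t\in R\cap\C$ with $t\notin\kappa^{-1}\Z$. Then, for some $C$, we have n.e.
\begin{equation}\label{EqStep}
\exp T(r,h)\le\max_jT(r,x_j)\qquad\text{and}\qquad\exp T(r,h)\le\exp_k(C\log r).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{LemZeros}, $f$ has simple zeros. At each such zero $a$ we have $x_0(a)=1$. In particular, $Q=(x_0:\dots:x_n)$ is a point of $A_f(\Mcal)$.

In the first case, $u(Q_a)\equiv\lambda^Mw\bmod\lambda^{M+1}$. So $Q_a\in\Gcal$ has order exactly $M$. Proposition \ref{PropJump} applies with $t=0$, and its alternative (ii) fails because $Q_a\ne0$. In the second case, \eqref{EqTau} and \eqref{EqOrd} give $Q_a\in\Gcal$ and $\ord(Q_a-tP)>M$, and alternative (ii) fails because $t\notin\kappa^{-1}\Z$. Thus, in both cases,
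$$
\exp(2T(r,h))\le T(r,Q)\quad\text{n.e.}
$$
On the other hand, $T(r,Q)\le2\max_jT(r,x_j)+O(1)$, and Theorem \ref{ThmKey} gives $T(r,Q)=O(T(r,h)+\exp_k(C\log r))$ n.e. Since $T(r,h)\to\infty$, both inequalities follow.
\end{proof}

\begin{lemma}\label{LemFalse}
Let $h\in R$ be non-constant. Then $R$ does not satisfy $\alpha_{k+1}(h)$. If $t\in R\cap\C$ and $t\notin\kappa^{-1}\Z$, then $R$ does not satisfy $\beta_{k+1}(h,t)$.
\end{lemma}
\begin{proof}
Suppose that one of these formulas holds. A choice of witnesses gives a finite tree of depth $k+1$, labelled by elements of $R$. Its root is $h$, and the children of a node are the entries of the corresponding vector $x$. Lemma \ref{LemStep} applies at every non-constant node of depth at most $k$, and one value of $C$ serves for all of them.

Choose $r$ such that \eqref{EqStep} holds at all these nodes. Take it so large that $T(r,h)\ge\frac12\log r$, that $\sqrt r>C\log r$, and that every constant label has characteristic less than $\frac12\log r$. Put $h_0=h$, and let $h_{i+1}$ be a child of $h_i$ with the largest characteristic at $r$. By induction, the first inequality of \eqref{EqStep} shows that $T(r,h_i)\ge\exp_i(\frac12\log r)$, and hence that $h_i$ is non-constant, for $0\le i\le k$. The second inequality, at $h_k$, now gives
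$$
\exp_k(\sqrt r)\le\exp T(r,h_k)\le\exp_k(C\log r).
$$
This contradicts the choice of $r$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{ThmH10} and \ref{ThmDef}]
Define
$$
\Phi(s,t):\quad\alpha_{k+1}(t)\wedge\beta_{k+1}(s,t)\wedge\beta_{k+1}(s,t^\kappa).
$$
This formula depends only on $d$ and $k$. Let $s\in R$ be non-constant. Every integer $t$ satisfies $\Phi(s,t)$, by Lemma \ref{LemTrue}. Conversely, suppose that $\Phi(s,t)$ holds. By Lemma \ref{LemFalse}, the first conjunct forces $t\in\C$, and then the other two force $t,t^\kappa\in\kappa^{-1}\Z$. The reduced denominator $q\ge 1$ of $t$ therefore satisfies $q^\kappa\mid\kappa$, so $q=1$. This proves Theorem \ref{ThmDef}. Theorem \ref{ThmH10} follows by taking $s=z$ and using \cite{DPR,Mat}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
For (i), the formula ``there is a non-constant $s$ with $\Phi(s,t)$'' defines $\Z$.

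For (ii), fix a recursive enumeration $p_0,p_1,\dots$ of $\Z[z]$ with $\deg p_i\le i$. We claim that $v\in R$ lies in $\Z[z]$ if and only if there is $i\ge0$ such that, for all integers $m\ge1$,
$$
mz-1\ \mid\ m^iv-m^ip_i(1/m).
$$
If $v=p_i$, these divisibilities hold in $\Z[z]$. Conversely, they imply $v(1/m)=p_i(1/m)$ for all $m$, so $v=p_i$ by the identity theorem. The condition is first-order, because $\Z$ is definable in $R$ and both $m^i$ and $m^ip_i(1/m)$ are recursive integer-valued functions of $(i,m)$.
\end{proof}

\begin{remark}\label{RemLimit}
The formula $\Phi$ does not define $\Z$ in $\Hcal$. Given $t\in\C$, take a section of the Lie algebra of the N\'eron model of $A$ over the affine line that agrees with $t\log P$ modulo $\lambda^{M+1}$. Its exponential is a point of $A$ with entire coordinates $x_j(\lambda)$, which we normalize by $x_0(0)=1$. Substituting $\varphi(h)$ for $\lambda$ shows that $\beta_\ell(h,t)$ holds in $\Hcal$ for all $h$ and $\ell$. Every constant $h$ also satisfies $\alpha_\ell(h)$ in $\Hcal$, with $x=(1,0,\dots,0)$. Thus every complex number satisfies $\Phi(z,t)$ in $\Hcal$.
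\end{remark}

\end{document}
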